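\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\End}{{\sf End}}
\DeclareMathOperator{\lt}{L}
\DeclareMathOperator{\Q}{{\sf Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Consistency in four and five variables]{On the consistency problem
for modular lattices in four and five variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjunction of equations is consistent for a class of algebraic
structures if it has a non-trivial solution in one of its members.
Herrmann, Tsukamoto, and Ziegler (2016) proved consistency undecidable, in
five variables, for (finite) modular lattices and certain subclasses.
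We prove this for every class of modular lattices which is not
$n$-distributive for any $n$, using two equations in five variables. This
covers the subspace lattices of any family of vector spaces of unbounded
dimension, in any characteristic. If the class contains the subgroup
lattices of the finite abelian groups of exponent dividing $p^2$, $p$ a
prime, then three equations in four variables suffice. The least number
of variables giving undecidability is thus four for (finite) modular
lattices; for vector spaces over a fixed division ring it is five.
We also obtain undecidability for matrix rings in any characteristic, for
embedded multivalued dependencies alone, and for quantum satisfiability in
three variables.
\end{abstract}

\maketitle

\section{Introduction}

Call a conjunction of equations \emph{consistent} for a class $\mc{C}$ of
algebraic structures if some member of $\mc{C}$ contains a solution which
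is \emph{non-trivial}, that is, generates a subalgebra with more than one
element. The \emph{consistency problem} for $\mc{C}$ is to recognize such
conjunctions; its complement is the triviality problem for finite
presentations. It is unsolvable for groups (Adyan \cite{adyan}, Rabin
\cite{rabin}) and for finite groups (Bridson and Wilton \cite{brid}).

From these results Herrmann, Tsukamoto, and Ziegler \cite{htz} derived
unsolvability, in five variables, for two kinds of classes $\mc{C}$ of
modular lattices. For the first kind, the quasi-variety $\Q\mc{C}$
generated by $\mc{C}$ contains the subspace lattice $\lt(V)$ of an infinite
dimensional vector space. For the second, $\mc{C}$ lies in the
quasi-variety generated by the finite modular lattices and, for each $d>0$,
$\Q\mc{C}$ contains some $\lt(V)$ with $\dim V=4d$ and characteristic not
dividing $d+1$. This leaves out, for example, the finite dimensional spaces
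over a field of positive characteristic. Subsequently, Herrmann proved
unsolvability of the finiteness problem \cite{fin} and of the equational
theory of finite modular lattices \cite{eq}. K\"uhne and Yashfe \cite{ky}
showed, in any characteristic, that one cannot decide whether there is a
subspace arrangement whose rank function is a multiple of that of a given
matroid.

Our main result, Theorem~\ref{main} in Section~\ref{cons}, improves the
theorem of \cite{htz} in two ways. First, both sets of hypotheses are
replaced by a weaker one, the presence of non-trivial frames of arbitrarily
large order. For lattices without constants this just says that $\mc{C}$
satisfies none of Huhn's $n$-distributive laws. Second, four variables
suffice if $\Q\mc{C}$ contains the subgroup lattices of all finite abelian
groups of exponent dividing $p^2$, for some prime $p$. This applies to the
classes of modular, finite modular, and Arguesian lattices, and four is
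the least possible number.

Section~\ref{solv} supplies the matching algorithms. For vector spaces and
for finite abelian $p$-groups it determines exactly which numbers of
variables and equations give an unsolvable problem. For the class of all
(finite) modular lattices one case remains open, that of two equations in
four variables.

The proofs start from semigroups rather than groups. In Section~\ref{alg}
we show that ring presentations forcing $0=1$ are recursively inseparable
from those solvable in integer matrices. Section~\ref{coord} provides
integer matrices within arbitrary frames. Five generators have been used
for word problems since Hutchinson \cite{hutch} and Freese \cite{freese}.
Herrmann \cite{fm4} proved the word problem unsolvable for the free modular
lattice on four generators, by means of glued lattices and skew frames of
characteristic $p\times p$. That result does not settle consistency, but we
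owe to it the idea of working modulo $p^2$. Our models are subgroup
lattices, in which a congruence between polynomials modulo $p^2$ yields the
missing fifth generator as a term in the other four (Lemma~\ref{four}).

Section~\ref{data} answers the question on embedded multivalued
dependencies left open in \cite[Section 6]{htz}. In Section~\ref{ortho} the
five variables needed in \cite{htz} for ortholattices of Hilbert spaces are
reduced to three, which is again optimal.

\section{Algebraic structures}\label{alg}

Rings are associative, with constants $0$ and $1$, and $[x,y]=xy-yx$. That
a conjunction has only trivial solutions is expressed by quasi-identities,
so $\mc{C}$ and $\Q\mc{C}$ have the same consistent conjunctions. Two
disjoint sets are \emph{recursively inseparable} if no recursive set
contains one and is disjoint from the other. The following is contained in
the main theorem of Gurevich and Lewis \cite{gl}.

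\begin{theorem}\label{GL}
Among the semigroup quasi-identities
$\bigwedge_h u_h=v_h\Rightarrow u=v$, those valid in all semigroups and
those failing in some finite semigroup are recursively inseparable.
\end{theorem}

Call a conjunction of ring equations \emph{contradictory} if it has no
solution in any non-zero ring. Call it \emph{integral} if it has a solution
in the matrix ring $\Z^{d\times d}$ for every sufficiently large $d$.

\begin{lemma}\label{insep}
The contradictory and the integral conjunctions are recursively
inseparable.
\end{lemma}

We want to replace $u\neq v$ by an equation $\sum_l f_l(u-v)g_l=1$ with a
fixed number of summands, but the matrix $u-v$ may have too small a rank.
So we imitate the semigroup by commutators, a device familiar from word
problems for Lie algebras (cf.\ \cite{ks}), and raise the rank by passing
to the exterior algebra.

\begin{proof}
Consider a quasi-identity as in Theorem~\ref{GL}. Take ring variables
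$x_a,y_a$ for each of its letters $a$, and further variables $z$ and
$f_l,g_l$ $(1\le l\le 8)$. For a word $w=a_1\cdots a_r$ put
$z_w=[x_{a_1},[\ldots,[x_{a_r},z]\ldots]]$. Let $\pi$ consist of the
following, for all $a,b,h$:
\begin{gather}
[x_a,y_b]=0,\qquad [x_a,z]=[y_a,z],\qquad z_{u_h}=z_{v_h},\label{lie}\\
\sum_{l=1}^8 f_l(z_u-z_v)g_l=1.\label{unit}
\end{gather}
Under \eqref{lie} the maps $[x_a,-]$ and $[y_b,-]$ commute, whence
$z_{aw}=[x_a,z_w]$ and $z_{wa}=[y_a,z_w]$. Thus $z_w=z_{w'}$ defines a
congruence on the free semigroup which contains all pairs $(u_h,v_h)$. If
the quasi-identity holds in all semigroups, then $z_u=z_v$, and $\pi$ is
contradictory.

Assume now that it fails under some assignment in a finite semigroup.
Adjoin a unit $e$, obtaining a monoid with $n$ elements, and let
$\rho(w)\in\Z^{n\times n}$ describe left multiplication by the value of
$w$. With $N=2n$, the $N\times N$ matrices
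\[
x_a=\begin{pmatrix}\rho(a)&0\\0&0\end{pmatrix},\quad
y_a=\begin{pmatrix}0&0\\0&-\rho(a)\end{pmatrix},\quad
z=\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
satisfy \eqref{lie}, since $z_w$ has upper right block $\rho(w)$ and zeros
elsewhere. The column of $\rho(u)-\rho(v)$ belonging to $e$ contains an
entry $1$. So $B=z_u-z_v$ has an entry $B_{ij}=1$ with $i\ne j$.

For $C\in\Z^{N\times N}$ let $\delta(C)$ act on the exterior algebra of
$\Z^N$ by
\[
\delta(C)(w_1\wedge\dots\wedge w_r)
=\sum_l w_1\wedge\dots\wedge Cw_l\wedge\dots\wedge w_r .
\]
The map $\delta$ is additive and preserves commutators. It therefore gives
a solution of \eqref{lie} in integer matrices of size $2^N$, with
$z_u-z_v=\delta(B)$. Use the standard basis, indexed by the subsets of
$\{1,\dots,N\}$, and select the columns $I$ with $j\in I$, $i\notin I$ and
the rows $J$ with $i\in J$, $j\notin J$. In this submatrix of $\delta(B)$
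the only non-zero entry of column $I$ is $\pm B_{ij}$, in row
$(I\setminus\{j\})\cup\{i\}$. Hence it is a signed permutation matrix of
size $2^{N-2}$.

Given $d\ge 2^N$, form the direct sum of $c=\lfloor d/2^N\rfloor$ copies of
this solution and a zero block, of total size $d$. It solves \eqref{lie},
and $z_u-z_v$ has a signed permutation submatrix of size
$c2^{N-2}\ge d/8$. Every diagonal $0$-$1$-matrix with at most that many
ones has the form $f(z_u-z_v)g$ with $f,g\in\Z^{d\times d}$. The identity
is a sum of eight such matrices, so $\pi$ is integral. The claim follows
from Theorem~\ref{GL}.
\end{proof}

Since $\Z^{d\times d}$ maps into every $R^{d\times d}$, we obtain the
following.

\begin{corollary}
The consistency problem is unsolvable for a class $\mc{C}$ of rings
whenever $\Q\mc{C}$ contains non-zero matrix rings $R^{d\times d}$ with
arbitrarily large $d$, where $R$ may depend on $d$.
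\end{corollary}

\section{Coordinates in modular lattices}\label{coord}

Joins and meets are written $a+b$ and $a\cap b$, the meet binding more
strongly. $\lt(H)$ is the lattice of submodules of a module $H$, in
particular of subgroups of an abelian group. Elements $u_1,\dots,u_n$ of a
modular lattice with $0$ are \emph{independent} if
$u_j\cap\sum_{i<j}u_i=0$ for all $j$. In that case
$(y_i)_i\mapsto\sum_i y_i$ is a lattice embedding of $\prod_i[0,u_i]$. When
using this we speak of computing \emph{componentwise}.

An $n$-\emph{frame} $\bar a$ consists of elements $a_\bot$, $a_i$, and
$a_{ij}=a_{ji}$ $(i\neq j)$ on an index set of size $n$, usually
$\{1,\dots,n\}$, such that
\begin{gather*}
\Bigl(\sum_{i\in I}a_i\Bigr)\cap\sum_{i\in J}a_i=\sum_{i\in I\cap J}a_i,
\qquad a_i\cap a_{ij}=a_\bot,\\
a_i+a_{ij}=a_i+a_j,\qquad (a_{ij}+a_{jl})\cap(a_i+a_l)=a_{il}
\end{gather*}
for all sets $I,J$ of indices and distinct $i,j,l$. Here the empty sum is
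$a_\bot$. Put $a_\top=\sum_i a_i$. The frame is \emph{non-trivial} if
$a_\bot\ne a_\top$, and \emph{spanning} if $a_\bot=0$ and $a_\top=1$.
Define
\[
R_{ij}=\{x\mid x+a_j=a_i+a_j,\ x\cap a_j=a_\bot\},
\]
and put $x*y=(x+y)\cap(a_i+a_l)\in R_{il}$ for $x\in R_{ij}$,
$y\in R_{jl}$, and distinct $i,j,l$. The following goes back to von Neumann
\cite{neu}; for lattices without complements see \cite{art,fr79}.

\begin{fact}\label{ring}
Let $\bar a$ be an $n$-frame, $n\ge4$, in a modular lattice.
\begin{enumerate}
\item The maps $x\mapsto x*a_{jl}$ and $y\mapsto a_{ij}*y$ are bijections
$R_{ij}\to R_{il}$ and $R_{jl}\to R_{il}$, with inverses of the same form.
\item $R_{12}$ is a ring with zero $a_1$, unit $a_{12}$, and product
\[ s\cdot r=\bigl(r*(a_{21}*(s*a_{23}))\bigr)*a_{32}. \]
Sum and difference are given by fixed lattice terms in the arguments and
$\bar a$.
\item For a module $H$ and the \emph{standard} frame $a_i=He_i$,
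$a_{ij}=H(e_i-e_j)$ of $\lt(H^n)$, the members of $R_{ij}$ are the
$\{ve_i-f(v)e_j\mid v\in H\}$ with $f\in\End(H)$. The maps in {\rm(i)} do
not change $f$, and this correspondence is a ring isomorphism
$R_{12}\cong\End(H)$.
\end{enumerate}
\end{fact}

Composing maps from (i), we fix for all $i\ne j$ mutually inverse
bijections between $R_{12}$ and $R_{ij}$, called \emph{transport}. They are
given by lattice terms. If $R_{12}$ is the zero ring, then the frame is
trivial: one has $a_1=a_1\cap a_{12}=a_\bot$ and
$a_j=a_j\cap(a_1+a_{1j})=a_\bot$.

To handle orders not divisible by $n$, define an \emph{extended $n$-frame}
of a bounded lattice as an $n$-frame with $a_\bot=0$, together with two
further elements $a_{n+1}$ and $a_{n,n+1}$ such that $a_{n+1}$ is a
complement of $a_\top=a_1+\dots+a_n$ and
\[
a_n+a_{n,n+1}=a_n+a_{n+1},\qquad a_{n+1}\cap a_{n,n+1}=0 .
\]

\begin{lemma}\label{block}
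Let $n\ge4$, $d\ge1$, and $0\le e\le d$. A bounded modular lattice with a
spanning $(nd+e)$-frame has an extended $n$-frame for which there is a ring
homomorphism $\Z^{d\times d}\to R_{12}$.
\end{lemma}

\begin{proof}
Index the given frame $\bar b$ by the pairs $(i,k)$ with $1\le i\le n$,
$1\le k\le d$, and $(n+1,k)$ with $1\le k\le e$. Put
\[ a_i=\sum_k b_{(i,k)},\qquad a_{ij}=\sum_k b_{(i,k)(j,k)}, \]
summing over those $k$ for which the indices exist. Computing
componentwise, with one component for each $k$, one sees that this gives an
extended $n$-frame.

For a partial injection $\sigma$ of $\{1,\dots,d\}$ and distinct
$i,j\le n$ put
\[
\sigma_{ij}=\sum_{k\in\operatorname{dom}\sigma}b_{(i,k)(j,\sigma k)}
+\sum_{k\notin\operatorname{dom}\sigma}b_{(i,k)}\ \in R_{ij}.
\]
The identity map gives $a_{ij}$ and the empty map gives $a_i$. We claim
that $\sigma_{ij}*\tau_{jl}=(\tau\sigma)_{il}$. Extend $\sigma,\tau$ to
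permutations $\sigma',\tau'$ and use the components
$b_\alpha+b_\beta+b_\gamma$, where $\alpha=(i,k)$, $\beta=(j,\sigma'k)$,
and $\gamma=(l,\tau'\sigma'k)$. In each of them we have to find
$(x+y)\cap(b_\alpha+b_\gamma)$ with $x\in\{b_{\alpha\beta},b_\alpha\}$ and
$y\in\{b_{\beta\gamma},b_\beta\}$. This is $b_{\alpha\gamma}$ if
$x=b_{\alpha\beta}$ and $y=b_{\beta\gamma}$, and $b_\alpha$ in the other
three cases, which proves the claim.

By Fact~\ref{ring}(ii) it follows that
$\tau_{12}\cdot\sigma_{12}=(\tau\sigma)_{12}$. So the elements
$\varepsilon^{kl}\in R_{12}$ belonging to the one-point maps $l\mapsto k$
multiply like matrix units. With respect to the components used first,
$\varepsilon^{kk}$ is the ring unit in component $k$ and the ring zero in
the other components. Ring addition, being a lattice term, is computed
componentwise, so the ring sum of the $\varepsilon^{kk}$ is the unit of
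$R_{12}$.
\end{proof}

\section{Consistency in modular lattices}\label{cons}

We first work with the constants $0$ and $1$. In the next lemma,
$c_1,\dots,c_4$ form a quadruple of the kind studied by Gelfand and
Ponomarev \cite{gp}. Storing the remaining data in a fifth element, and
merging equations by means of complements, follow \cite{hutch,htz}.

\begin{lemma}\label{five}
Given a conjunction $\pi(y_1,\dots,y_k)$ of ring equations, $k\ge1$, put
$n=2k+2$. One can compute terms $s,t$ in five variables such that the
following hold for every bounded modular lattice $L$.
\begin{enumerate}
\item If $0\ne1$ and $s=0\wedge t=1$ has a solution in $L$, then $\pi$ is
not contradictory.
\item Let $\bar a$ be an extended $n$-frame of $L$, let $\bar r$ solve
$\pi$ in $R_{12}$, and let $r_j'$ be the transport of $r_j$ to
$R_{2j,2j+1}$. Then $s=0\wedge t=1$ is solved by
\begin{align*}
c_1&=a_1+a_3+\dots+a_{n+1},& c_3&=a_{12}+a_{34}+\dots+a_{n-1,n},\\
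c_2&=a_2+a_4+\dots+a_n,& c_4&=a_{23}+a_{45}+\dots+a_{n,n+1},\\
c_5&=a_1+r_1'+\dots+r_k'.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (ii) one has, for $1\le i\le n$,
\begin{equation}\label{rec}
\begin{aligned}
a_{i+1}&=(a_i+c_3)\cap c_2,& a_{i,i+1}&=c_3\cap(a_i+a_{i+1})
&&(i\text{ odd}),\\
a_{i+1}&=(a_i+c_4)\cap c_1,& a_{i,i+1}&=c_4\cap(a_i+a_{i+1})
&&(i\text{ even}),
\end{aligned}
\end{equation}
as well as $a_1=c_1\cap c_5$ and $r'_j=c_5\cap(a_{2j}+a_{2j+1})$. For the
first line use the components $a_1+a_2,\dots,a_{n-1}+a_n,a_{n+1}$, and for
the rest use $a_1,a_2+a_3,\dots,a_n+a_{n+1}$. The other $a_{ij}$ arise by
$*$, and the $r_j$ by transport. Thus we have terms $\hat a_i$,
$\hat a_{ij}$, $\hat a_\top$, $\hat r_j$ in five variables, depending only
on $k$, which take the values $a_i,a_{ij},a_\top,r_j$ at $\bar c$. Consider
the following equations, all of which hold at $\bar c$.
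\begin{itemize}
\item[(a)] Those stating that the $\hat a_i,\hat a_{ij}$ $(i,j\le n)$ form
an $n$-frame with bottom $0$, that the $\hat r_j$ lie in its ring $R_{12}$,
and that they solve $\pi$ there.
\item[(b)] $\hat a_\top+\hat a_{n+1}=1$,\quad
$\hat a_\top+\hat a_{n,n+1}=1$,\quad $\hat a_{n+1}\cap\hat a_{n,n+1}=0$.
\end{itemize}
If $\pi$ is contradictory, then for any solution of (a) the ring is zero.
Then $\hat a_\top=0$, and (b) yields $0=1$.

Let $u=v$ be an equation from (a). At $\bar c$, the common value of its
sides is a sum $\sum_{i\in I}a_i$ or a member of some $R_{ij}$, where $I$
respectively $i,j$ can be read off from the equation. So this value has as
a complement the value of the term $w=\sum_{l\notin I}\hat a_l$,
respectively $w=\sum_{l\ne i}\hat a_l$, with $l\le n+1$. Replace $u=v$ by
\[ (u+v)\cap w=0,\qquad u\cap v+w=1 . \]
These hold at $\bar c$, and they imply $u=v$ in every bounded modular
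lattice. Now each equation has right hand side $0$ or $1$. Let $s$ be the
join of the left hand sides of the first sort, and $t$ the meet of those of
the second.
\end{proof}

Turning to four variables $x_1,\dots,x_4$, define
\begin{align*}
\iota(y)&=(y+x_3)\cap x_2,\\
T(y)&=(\iota(y)+x_4)\cap x_1,\\
S(y)&=\bigl((y+x_4)\cap x_2+x_3\bigr)\cap x_1,\\
D(y)&=\bigl((\iota(y)+x_1)\cap x_4+x_3\bigr)\cap x_1 .
\end{align*}
Powers denote iteration in $y$. By monotonicity,
$x_1\ge S(x_1)\ge S^2(x_1)\ge\dots$ in every lattice.

\begin{fact}\label{shift}
In a modular lattice with $0$, let $x_i\cap x_j=0$ for all $i\neq j$. Then
$T(0)=0$, and $S^lT^l(u)=u$ for all $u\le S^l(x_1)$.
\end{fact}

\begin{proof}
The first claim is immediate. If $a\cap c=0$, consider the maps
$F(u)=(u+c)\cap b$ and $F'(w)=(w+c)\cap a$ between $[0,a]$ and $[0,b]$.
Modularity gives
\[ F'(F(u)\cap w)=(u+c)\cap(w+c)\cap a=u\cap F'(w). \]
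The equality of the outer expressions is inherited by composites
$F=F_2F_1$, $F'=F_1'F_2'$. The pair $T,S$ is such a composite, with
$(a,b,c)=(x_1,x_2,x_3)$ and $(x_2,x_1,x_4)$. So the equality holds for
$T^l,S^l$. Now take $w=x_1$.
\end{proof}

\begin{lemma}\label{four}
Given a prime $p$ and a conjunction $\pi(y_0,\dots,y_{k-1})$ of ring
equations, $k\ge1$, one can compute a conjunction $\psi$ of three equations
in $x_1,\dots,x_4$ with the following properties.
\begin{enumerate}
\item If $\psi$ has a solution in a bounded modular lattice with $0\ne1$,
then $\pi$ is not contradictory.
\item If $\pi$ is integral, then $\psi$ has a solution $\bar c$ in $\lt(G)$
for some finite abelian group $G\neq0$ with $p^2G=0$. Moreover,
$G=c_1\oplus c_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a power $q>k$ of $p$ and put $n=pq+k$.

\emph{The model.} Let $A_0,\dots,A_{k-1}\in\Z^{d\times d}$, $d\ge 1$, solve
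$\pi$. Put $H=(\Z/p^2\Z)^d$ and let $H[\xi]$ be the group of polynomials
with coefficients in $H$. On it acts the matrix polynomial
$A=\xi^k-\sum_{i<k}A_i\xi^i$. The subgroup
\[ M=A\,H[\xi]+p\,H[\xi] \]
is closed under multiplication by $\xi$. Let $M_i$ and $H_i$ consist of the
polynomials of degree at most $i$ in $M$ and in $H[\xi]$, respectively.
Since $A$ is monic, comparison of degrees modulo $p$ gives $M_0=pH$ and
$M_i=AH_{i-k}+pH_i$ for $i\ge k$. With $E=M_k$ it follows that
\begin{equation}\label{E}
pE=A(pH),\qquad M_i=\sum_{l=0}^{i-k}\xi^lE\quad(i\ge k).
\end{equation}
For a number $N>n$ to be fixed later, put $G=M_N\times M_N$ and
\begin{align*}
c_1&=M_N\times0,& c_3&=\{(f,f)\mid f\in M_N\},\\
c_2&=0\times M_N,& c_4&=\{(\xi f,f)\mid f\in M_{N-1}\}.
\end{align*}
Any two of these meet in $0$. Identify $U\le M_N$ with $U\times0$. At
$\bar c$ one has $\iota(U)=0\times U$, and therefore
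\begin{equation}\label{TDS}
T(U)=\xi U,\qquad D(U)=(\xi-1)U,\qquad S(M_i)=M_{i-1}
\end{equation}
for $U\le M_{N-1}$ and $1\le i\le N$.

\emph{Recovering the matrices.} Put $\tau=\xi^q$ and consider the following
subgroups of $M_n$:
\begin{equation}\label{basic}
\begin{aligned}
a_i&=\xi^ipH\quad(0\le i\le n),&\qquad
a_{i,i+1}&=(\xi-1)a_i\quad(0\le i<n),\\
E_j&=\tau^jE\quad(0\le j\le p),& Z&=(\xi-1)^{pq}E .
\end{aligned}
\end{equation}
By means of $*$, the first line generates the standard frame of
$K=\sum_i a_i\cong(pH)^{n+1}$. The $E_j$ are independent, because $q>k$
makes their ranges of degrees disjoint. Put
\[ Y=\sum_{j\ne1}E_j,\qquad Y'=\sum_{j\ne0}E_j,\qquad W=(Z+Y)\cap E_1 . \]
From $(\xi-1)^q\equiv\tau-1\pmod p$ we get
$(\xi-1)^{pq}\equiv(\tau-1)^p\pmod{p^2}$, so $Z=(\tau-1)^pE$. For $f\in E$,
the components of $(\tau-1)^pf$ in $E_0$ and $E_1$ are $\pm f$ and
$\pm p\tau f$. Also, $pf=0$ only if $f\in pH_k$. Consequently
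\begin{equation}\label{link}
Z\le Y+K,\quad Z\cap Y\le K,\quad E_0\le Z+Y',\quad E_0\cap Y'=0,
\end{equation}
and, by \eqref{E},
\[
W=p\tau E=\Bigl\{\xi^{q+k}v-\sum_{i<k}\xi^{q+i}A_iv\Bigm| v\in pH\Bigr\}.
\]
For $i<k$ it follows that
\[
\Bigl(W+\sum_{l\ne q+i,\,q+k}a_l\Bigr)\cap(a_{q+k}+a_{q+i})
\]
is the member of $R_{q+k,q+i}$ which corresponds to the endomorphism $A_i$
of $pH$. Let $r_i$ be its transport to $R_{12}$. By Fact~\ref{ring}(iii),
$\bar r$ solves $\pi$.

\emph{The equations.} For the moment, treat the names in \eqref{basic} as
variables. Then the $a_{ij}$, $K$, $Y$, $Y'$, $W$, and the $r_i$ are terms
in these variables. Let $\Lambda$ consist of \eqref{link} and of the
equations stating that $\bar a$ is a frame with bottom $0$ and that
$\bar r$ is a solution of $\pi$ in $R_{12}$. This list depends only on $p$
and $\pi$, and it does not involve the lattice constant $1$. Write it as
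$u_j=v_j$ $(0\le j<h)$. Passing to the meet and the join of the two sides,
we may assume $u_j\le v_j$ in all lattices.

Now fix $N=h(n+1)$ and put $m_i=S^{N-i}(x_1)$. For $a_i$, $a_{i,i+1}$,
$E_j$, and $Z$ substitute the meets of $m_n$ with
\[ T^i(m_0),\qquad DT^i(m_0),\qquad T^{jq}(m_k),\qquad D^{pq}(m_k), \]
respectively. This turns $u_j,v_j$ into terms in $x_1,\dots,x_4$ with
$u_j\le v_j\le m_n$ in all bounded lattices. Put
\[
u_j^*=T^{j(n+1)}(u_j),\qquad v_j^*=T^{j(n+1)}(v_j),\qquad
w=\sum_{l=0}^{N-k}T^l(m_k),
\]
and let $\psi$ consist of
\begin{gather}
\sum_{i<j}x_i\cap x_j+\sum_{j<h}\Bigl(v_j^*\cap\sum_{i<j}v_i^*\Bigr)=0,
\label{e1}\\
\sum_{j<h}u_j^*=\sum_{j<h}v_j^*,\label{e2}\\
(x_2+w)\cap(x_3+w)=1.\label{e3}
\end{gather}

\emph{Proof of} (ii). By \eqref{TDS}, at $\bar c$ the term $m_i$ has value
$M_i$, and the substituted terms have the values \eqref{basic}. So
$\Lambda$ holds, and with it \eqref{e2}. The subgroups
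$v_j^*\le\xi^{j(n+1)}M_n$ have disjoint ranges of degrees, which gives
\eqref{e1}. By \eqref{E}, $w$ has value $c_1$, which gives \eqref{e3}.

\emph{Proof of} (i). Consider any solution of $\psi$ in a bounded modular
lattice. By \eqref{e1}, Fact~\ref{shift} applies and the $v_j^*$ are
independent. Since $u_j^*\le v_j^*$, equation \eqref{e2} yields
$u_j^*=v_j^*$ for each $j$. As $j(n+1)\le N-n$, we have
$u_j,v_j\le m_n\le S^{j(n+1)}(x_1)$, so $u_j=v_j$ by Fact~\ref{shift}. Thus
$\Lambda$ holds.

If $\pi$ is contradictory, then the frame is trivial and $K=0$. The first
two relations in \eqref{link} give $Z=0$, and then the last two give
$E_0=0$. But $E_0=m_n\cap m_k=m_k$. Hence $w=0$, and \eqref{e3} becomes
$1=x_2\cap x_3=0$.
\end{proof}

The two lemmas suggest the following \emph{richness conditions} on a class
$\mc{C}$ of modular lattices, where $p$ is a prime.
\begin{itemize}
\item[(A)] For arbitrarily large $n$, some member of $\Q\mc{C}$ has a
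non-trivial $n$-frame. If bounds are constants, the frame is to be
spanning.
\item[(B$_p$)] $\lt(G)\in\Q\mc{C}$ for every finite abelian group $G$ with
$p^2G=0$.
\end{itemize}

\begin{theorem}\label{main}
Let $\mc{C}$ be a class of modular lattices, with or without bounds as
constants.
\begin{enumerate}
\item If $\mc{C}$ satisfies {\rm(A)}, then its consistency problem is
unsolvable, even for two equations in five variables.
\item If $\mc{C}$ satisfies {\rm(B$_p$)} for some prime $p$, then its
consistency problem is unsolvable, even for three equations in four
variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that bounds are constants. By Lemma~\ref{insep}, it suffices
to show that the conjunctions of Lemmas~\ref{five} and \ref{four} are
inconsistent for $\mc{C}$ if $\pi$ is contradictory, and consistent if
$\pi$ is integral. The former is part (i) of these lemmas. Under (B$_p$),
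the latter is Lemma~\ref{four}(ii).

Assume (A), let $\pi$ be integral with $k$ variables, and put $n=2k+2$.
Choose $L\in\Q\mc{C}$ with a non-trivial spanning frame of order $nd+e$,
where $0\le e<n\le d$ and $d$ is so large that $\pi$ has a solution in
$\Z^{d\times d}$. By Lemma~\ref{block}, $L$ has an extended $n$-frame whose
ring contains a solution of $\pi$. Now apply Lemma~\ref{five}(ii).

In the absence of constants, replace $0$ and $1$ by the meet and the join
of all variables. Apply part (i) of the lemmas to the sublattice generated
by a solution and, under (A), work in the interval spanned by the given
frame. In the solutions constructed above, $c_1$ and $c_2$ are complements,
so the two replacement terms have the intended values.
\end{proof}

With bounds, a solution is trivial exactly if $0=1$, so the theorem carries
over to all expansions of $\mc{C}$. Without bounds, (B$_p$) has to be
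checked only for the groups $(\Z/p^2\Z)^n$.

A modular lattice is \emph{$n$-distributive} if it satisfies
\[ x\cap\sum_{i=0}^n y_i=\sum_{j=0}^n\Bigl(x\cap\sum_{i\ne j}y_i\Bigr). \]
By Huhn \cite{huhn}, this law fails if and only if there is a Boolean
sublattice with atoms $a_1,\dots,a_{n+1}$ which have a common complement
$w$ in the interval spanned by that sublattice. In this case the
$a_{ij}=w\cap(a_i+a_j)$ complete the $a_i$ to a non-trivial $(n+1)$-frame.
So we have the following.

\begin{corollary}
If a class of modular lattices without constants has solvable consistency
problem, then there is $n$ such that all its members are $n$-distributive.
\end{corollary}

For a class $\mc{V}$ of vector spaces over arbitrary division rings put
$\lt(\mc{V})=\{\lt(V)\mid V\in\mc{V}\}$. Call $\mc{V}$ \emph{unbounded} if
there is no finite bound on the dimensions of its members.

\begin{corollary}\label{vs}
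If $\mc{V}$ is unbounded, then the consistency problem is unsolvable for
every class of modular lattices containing $\lt(\mc{V})$. For spaces over
commutative fields the converse holds, too. For spaces over a single
finite, real closed, or algebraically closed field, the problem for
$\lt(\mc{V})$ itself is unsolvable if and only if $\mc{V}$ is unbounded.
\end{corollary}

\begin{proof}
$\lt(V)$ has a spanning $n$-frame if $\dim V$ is $n$ or infinite, so (A)
holds for unbounded $\mc{V}$. For fixed $d$, the existence of a non-trivial
solution in $\lt(F^d)$ is effectively expressed by a first order sentence
about $F$. This gives the last claim, since the fields named there have
decidable theories. Solutions persist under field extension, and the theory
of all algebraically closed fields is decidable. So, for each $n$,
consistency is decidable for the class of all $\lt(F^d)$ with $F$ a field
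and $d\le n$. This gives the converse.
\end{proof}

\section{Solvable cases}\label{solv}

In this section lattices have no constants. The \emph{$(m,r)$-problem} is
the consistency problem restricted to at most $r$ equations in at most $m$
variables.

\begin{theorem}\label{table}
\begin{enumerate}
\item For every class of modular lattices, the $(m,r)$-problem is solvable
if $m\le3$ or $r\le1$.
\item For $\lt(\mc{V})$, where $\mc{V}$ is an unbounded class of vector
spaces over a fixed division ring, the $(m,r)$-problem is unsolvable if and
only if $m\ge5$ and $r\ge2$.
\item For the subgroup lattices of the finite abelian $p$-groups, the
$(m,r)$-problem is unsolvable if and only if $m\ge5$ and $r\ge2$, or
$m\ge4$ and $r\ge3$.
\end{enumerate}
\end{theorem}

The algorithm in (ii) is a consequence of known results on quadruples of
subspaces; compare Baur \cite{baur}. We use the following two. A
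\emph{definable} class of modules is one given by equivalences between
positive primitive formulas. If it has a non-zero member, then it contains
an indecomposable pure-injective module \cite{zieg}. Over a connected tame
hereditary algebra, a definable class containing such a module of infinite
dimension also contains the generic module \cite{prest,ringel}.

\begin{proof}
All claims of unsolvability follow from Theorem~\ref{main}.

(i) The free modular lattice on three generators is finite. Consistency of
a conjunction depends only on the congruence which it generates there, so a
finite table settles $m\le3$.

Now let $\phi$ consist of equations $u_h=v_h$ in at least two variables,
with $u_h\le v_h$ in all lattices. We may assume that the class has a
member with more than one element. If $\phi$ has a non-trivial solution in
the two-element lattice, then it is consistent. Suppose it has none. Let
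$I_h$ be the set of $i$ such that $v_h$ has value $1$ when $x_i=1$ and all
other variables are $0$. Dually, let $J_h$ be the set of $j$ such that
$u_h$ has value $0$ when $x_j=0$ and all others are $1$. Then the $I_h$
cover the set of all indices, and so do the $J_h$. For $i\in I_h$ one has
$x_i\le v_h$ in all lattices: lower the other variables to the meet of all
variables and use monotonicity. Dually, $u_h\le x_j$ for $j\in J_h$. Hence
\begin{equation}\label{IJ}
\phi\ \text{ implies }\ x_i\le x_j\quad\text{for }i\in I_h,\ j\in J_h .
\end{equation}
If there is only one equation, this shows that $\phi$ is inconsistent.

(ii) Let $\phi$ have at most four variables, and let $P$ be the prime field
of the division ring. We claim that, if $\phi$ has a non-trivial solution
in some $P$-space, then it has one in a finite dimensional $P$-space.
Passing to a subquotient, we may assume that the solution has meet $0$ and
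join the whole space. The quadruples of subspaces which satisfy these two
conditions and $\phi$ form a definable class of modules over the path
algebra of the four subspace quiver, because lattice terms define positive
primitive subgroups. By the results just quoted, this class contains a
non-zero finite dimensional module or the generic one. The latter is
$P(\xi)^2$ with the $P(\xi)$-lines through $(1,0)$, $(0,1)$, $(1,1)$,
$(1,\xi)$. These are pairwise complementary, so they satisfy the same
lattice equations as four distinct lines in the plane over a quadratic
extension of $P$. This proves the claim.

By restriction and extension of scalars, $\phi$ is therefore consistent for
$\lt(\mc{V})$ if and only if it has a non-trivial solution in some
$P$-space, and if and only if it has one in some $P^d$. The last condition
is recursively enumerable. So is the failure of the middle one, by the
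completeness theorem for $P$-spaces with four distinguished subspaces.

(iii) It remains to treat two equations in four variables. As in (i), we
may assume that the $I_h$ and the $J_h$ cover the indices. If \eqref{IJ}
applies with some $i\ne j$, then the modular lattice freely generated
subject to $x_i\le x_j$ is finite \cite{wille}, and a finite table suffices
again. Otherwise, say $|I_1|\ge2$. Then $J_1$ is empty, $J_2$ is full,
$I_2$ is empty, and $I_1$ is full. So $\phi$ is equivalent to
$v_2=\bigcap_i x_i\,\wedge\,u_1=\sum_i x_i$.

Let $\bar c$ be a non-trivial solution in a finite abelian $p$-group $G$.
We may assume that it has meet $0$ and join $G$. Choose $l$ with
$p^lG\ne0=p^{l+1}G$. Then
\[
v_2(p^l\bar c)\le v_2(\bar c)=0,\qquad
u_1(p^l\bar c)\ge p^lu_1(\bar c)=p^lG .
\]
So $p^l\bar c$ is a non-trivial solution in a finite vector space over
$\Z/p\Z$. Thus $\phi$ is decided by the algorithm from (ii).
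\end{proof}

For the classes of all modular and of all finite modular lattices,
Theorems~\ref{main} and \ref{table}(i) settle every $(m,r)$ except $(4,2)$.
We do not know the answer in that case.

\section{Databases}\label{data}

A \emph{relation} $R$ is a non-empty set of tuples indexed by a finite set
$U$ of attributes. Restriction to $X\subseteq U$ is written $t[X]$ and
$R[X]$, and juxtaposition denotes union. The \emph{functional dependency}
(fd) $X\to Y$ holds if tuples agreeing on $X$ agree on $Y$. The
\emph{embedded multivalued dependency} (emvd) $[X,Y]$ holds if, whenever
$t_1,t_2\in R$ agree on $X\cap Y$, some $t\in R$ agrees with $t_1$ on $X$
and with $t_2$ on $Y$.

A relation satisfies all emvd's exactly if it is the direct product of its
columns. So these products are the trivial models when emvd's are the only
constraints. By \cite[Section 6]{htz}, it is undecidable whether a
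conjunction of fd's and emvd's has a (finite) model with at least two
tuples. The case of emvd's alone was left open there. We eliminate the fd's
by copying attributes, an idea of Beeri and Vardi also used in \cite{emvd}.

\begin{theorem}
No algorithm decides whether a conjunction of emvd's holds in some relation
which is not the direct product of its columns. The same is true for finite
relations.
\end{theorem}

\begin{proof}
Let $\phi$ be a conjunction of fd's and emvd's on $U$. We may assume that
the fd's have the form $X\to y$ with $y\notin X$. We may also assume that
each attribute occurs as such a $y$: add for each $x$ a new attribute $x^*$
with $x\to x^*$ and $x^*\to x$. Let $U'$ arise from $U$ by adding a copy
$x'$ of each $x\in U$. Let $\phi'$ consist of the emvd's of $\phi$, of
$[Xy,Xy']$ for each fd $X\to y$ of $\phi$, and of
\begin{equation}\label{copy}
[xx',U'\setminus\{x\}],\qquad[xx',U'\setminus\{x'\}]\qquad(x\in U).
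\end{equation}
Doubling the columns of a model of $\phi$ with at least two tuples gives a
model of $\phi'$ which is not a direct product.

Conversely, let $R'$ be a model of $\phi'$. View $R'[xx']$ as the edge set
of a bipartite graph, and let $\kappa_x(t)$ be the connected component of
the edge $t[xx']$. It is determined by $t[x]$, and also by $t[x']$. By
\eqref{copy}, in any tuple of $R'$ we may replace $t[xx']$ by an adjacent
edge, hence by any edge of its component, keeping all other entries.

Put $R=\{(\kappa_x(t))_{x\in U}\mid t\in R'\}$. By the preceding remark,
two tuples of $R$ which agree on a subset of $U$ have preimages $t_1,t_2$
which agree on that subset. So $R$ inherits the emvd's of $\phi$. If
$X\to y$ belongs to $\phi$ and $t_1,t_2$ agree on $X$, then $[Xy,Xy']$
gives $t$ with $t[y]=t_1[y]$ and $t[y']=t_2[y']$. Hence
$\kappa_y(t_1)=\kappa_y(t_2)$. Thus $R$ is a model of $\phi$.

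If $R$ has only one tuple, then all the graphs are connected, so $R'$ is
the direct product of the $R'[xx']$. The emvd's $[Xy,Xy']$ then force each
graph to be complete, and $R'$ is the direct product of its columns. Both
constructions preserve finiteness.
\end{proof}

\section{Ortholattices}\label{ortho}

For a finite dimensional real, complex, or quaternionic Hilbert space $V$,
let $\lt^\perp(V)$ be $\lt(V)$ with bounds and orthogonal complement. In
\cite[Section 8]{htz} the following was shown with five variables, for
classes having members of all dimensions $4d$.

\begin{corollary}
Let $\mc{V}$ be an unbounded class of finite dimensional Hilbert spaces. No
algorithm decides, for an ortholattice term $u$ in three variables, whether
$u=1$ has a solution in $\lt^\perp(V)$ for some $V\in\mc{V}$, $V\ne0$. For
two variables there is such an algorithm.
\end{corollary}

\begin{proof}
The last claim holds because the free orthomodular lattice on two
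generators is finite \cite{kalm}.

Given a conjunction of ring equations, replace each variable by an
expression $(y-y')(y''-y''')$ in four new variables, obtaining
$\pi(y_1,\dots,y_k)$. If the given conjunction is contradictory, then so is
$\pi$. A real square matrix is a product of two symmetric ones, by a
classical theorem of Frobenius, and a symmetric matrix is a difference of
two negative definite ones. So, if the given conjunction is integral, then
for all large $d$ there are positive definite real symmetric $d\times d$
matrices $H_j$ such that $-H_1,\dots,-H_k$ solve $\pi$.

In the latter case put $n=2k+2$ and take $V\in\mc{V}$ of dimension $nd+e$
with $d$ large and $0\le e<n\le d$. Choose a basis of $V$ consisting of $n$
blocks of size $d$ and one of size $e$, such that the Gram matrix is block
diagonal, with $H_j$ in position $2j$ for $j\le k$ and identity matrices
elsewhere. The standard frame of this basis gives an extended $n$-frame as
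in the proof of Lemma~\ref{block}. Let $r_j$ correspond to $-H_j$, and form
$r'_j$ and $\bar c$ as in Lemma~\ref{five}(ii). Within $a_{2j}+a_{2j+1}$
one has $a_{2j,2j+1}=\{(v,-v)\}$ and $r_j'=\{(v,H_jv)\}$. Therefore
\[
c_2=c_1^\perp,\qquad a_1=(c_2+c_4)^\perp,\qquad
r_j'=a_{2j,2j+1}^\perp\cap(a_{2j}+a_{2j+1}).
\]
Together with \eqref{rec}, this expresses $c_2$ and $c_5$ by ortholattice
terms in $c_1,c_3,c_4$ which depend only on $k$.

Substitute these terms into $s,t$ from Lemma~\ref{five} and put
$u=s^\perp\cap t$. In the integral case $u=1$ has a solution in
$\lt^\perp(V)$. In the contradictory case it has none in any modular
ortholattice with $0\ne1$, by Lemma~\ref{five}(i). Now apply
Lemma~\ref{insep}.
\end{proof}

\end{document}
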